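\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{charter}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{{\rm d}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\osc}{\mathop{\mathrm{osc}}\nolimits}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\cA}{\mathcal{A}}

\title[Equidistribution for holomorphic correspondences]{A short proof of equidistribution for holomorphic correspondences on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Dinh, Kaufmann and Wu showed that a non-weakly modular correspondence $f$ on a compact Riemann surface, with $f$ and $f^{-1}$ of the same degree, has two canonical invariant measures which attract all smooth volume forms. We give a short proof of this theorem. By the Hahn--Banach theorem, non weak modularity provides a weight on the graph of $f$, and one weighted Cauchy--Schwarz inequality then gives the exponential convergence. No Sobolev space is needed. With a length-area estimate, we also recover the uniform equidistribution of pre-images of points when no critical value is periodic.
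\end{abstract}

\maketitle

\section{Introduction and Main results}

Consider a compact connected Riemann surface $X$ and the two projections $\pi_1,\pi_2:X\times X\to X$. A \textit{holomorphic correspondence} $f$ on $X$ is given by its \textit{graph} $\Gamma=\sum_i\Gamma_i$. This is a finite sum of irreducible curves in $X\times X$, possibly repeated, none of which is a fiber of $\pi_1$ or $\pi_2$. The sets
$$f(x):=\{y:(x,y)\in\Gamma\}\qquad\text{and}\qquad f^{-1}(y):=\{x:(x,y)\in\Gamma\}$$
have fixed numbers $d_1(f)$ and $d_2(f)$ of points, counted with multiplicity. One iterates $f$ as a multi-valued map, and $f$ acts on measures by a pullback $f^*$ and a push-forward $f_*$, see Section \ref{sec:prelim}.

If $d_1(f)<d_2(f)$, the normalized pullbacks of a volume form by $f^n$ converge to an invariant measure, as they do for rational maps, see \cite{Din05,DS06a}. When the degrees are equal, an additional hypothesis is required. Following Dinh--Kaufmann--Wu \cite{DKW20}, we call $f$ \textbf{weakly modular} if
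$$(\pi_1|_\Gamma)^*(m_1)=(\pi_2|_\Gamma)^*(m_2)$$
for some probability measures $m_1,m_2$ on $X$. Our purpose is to give a simpler proof of their main theorem, which we state together with its speed of convergence.

\begin{theorem}[Dinh--Kaufmann--Wu]\label{thm:main}
Assume that $d_1(f)=d_2(f)=d\geq2$ and that $f$ is not weakly modular. Then $X$ carries probability measures $\mu^+$ and $\mu^-$, with $f^*\mu^+=d\,\mu^+$ and $f_*\mu^-=d\,\mu^-$, such that every smooth $(1,1)$-form $\alpha$, of integral $c_\alpha$, satisfies
$$d^{-n}(f^n)^*\alpha\to c_\alpha\mu^+\qquad\text{and}\qquad d^{-n}(f^n)_*\alpha\to c_\alpha\mu^-\qquad\text{as}\quad n\to\infty.$$
More precisely, there are constants $0<\lambda<1$, depending only on $f$, and $A_\alpha>0$ such that
\begin{equation}\label{eq:main}
\big|\big\lp d^{-n}(f^n)^*\alpha-c_\alpha\mu^+,h\big\rp\big|\leq A_\alpha\lambda^n\|\nabla h\|_{L^2}
\end{equation}
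for all smooth functions $h$ and all $n\geq0$. The same estimate holds for $f_*$ and $\mu^-$.
\end{theorem}

The second theorem of \cite{DKW20} deals with pre-images of points, and we prove it as well. A point $c$ is \textit{periodic} if $c\in f^m(c)$ for some $m\geq1$.

\begin{theorem}[Dinh--Kaufmann--Wu]\label{thm:points}
In the setting of Theorem \ref{thm:main}, assume that $f$ has no periodic critical value. Let $\lambda<\lambda_+<1$ and $0<\beta\leq1$. Then there is a constant $A_\beta>0$ such that
\begin{equation}\label{eq:points}
\big|\big\lp d^{-n}(f^n)^*\delta_a-\mu^+,\varphi\big\rp\big|\leq A_\beta\|\varphi\|_{\mathcal C^\beta}\lambda_+^{\beta n}
\end{equation}
for all $a\in X$, all functions $\varphi$ of class $\mathcal C^\beta$ and all $n\geq0$. If $f^{-1}$ has no periodic critical value, the same is true for $f_*$ and $\mu^-$.
\end{theorem}

The original proof of Theorem \ref{thm:main} has two parts. First, $d^{-1}f_*$ is shown to contract $L^2$ one-forms. This is done by contradiction: from forms that almost achieve equality in the Cauchy--Schwarz inequality, one builds the measures $m_1,m_2$ by comparing the branches of $f$. Second, $f_*$ is extended to the Sobolev space $W^{1,2}$ and iterated there, using several equivalent norms and the Poincar\'e--Sobolev inequality. The same scheme, with a shorter compactness step, is applied to random M\"obius maps in \cite{DKW21}. Luo \cite{Luo24} relies on both parts in his study of the graphs of $f^n$.

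We keep from \cite{DKW20} the idea that the $L^2$ norm of the derivative should be contracted, but we obtain the contraction directly. Non weak modularity says that two compact convex sets of measures are disjoint. Separating them gives a function $w>0$ on the normalized graph and a number $\lambda<1$ such that
\begin{equation}\label{eq:idea}
\sum_{y\in f(x)}w(x,y)\leq\lambda d\quad\text{for all }x\qquad\text{and}\qquad\sum_{x\in f^{-1}(y)}\frac1{w(x,y)}\leq\lambda d\quad\text{for all }y.
\end{equation}
The Cauchy--Schwarz inequality with weight $w$ then gives the contraction, with rate $\lambda$. So there is no extremal sequence and no equality case to study. The second part of the original proof is replaced by one integration by parts and a geometric series. For Theorem \ref{thm:points}, a length-area estimate on a rectangle replaces the Moser--Trudinger inequality and the extension of $\mu^+$ to $W^{1,2}$. We use no result from \cite{DKW20}.

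To our knowledge, the reformulation \eqref{eq:idea} of non weak modularity is new, but the tools are classical. The weighted inequality is Schur's test \cite{Sch11}, in a form familiar from the work of Gabber--Galil on expanders \cite{GG81}. The Hahn--Banach duality between invariant measures and inequalities for functions is standard in the theory of amenability, see \cite{Dix50}. The construction of invariant measures from $L^2$ bounds on derivatives goes back to Dinh--Sibony \cite{DS06b}. For the length-area method, see \cite[Chapter 4]{Ahl73}. Finally, the plan of the proof of Theorem \ref{thm:points}, which is to play the contraction against a H\"older estimate obtained by counting visits to the critical values, is that of \cite{DKW20}; see also \cite{DS10}.

\section{Preliminary results}\label{sec:prelim}

Throughout, $d_1(f)=d_2(f)=d$. By linearity, it is enough to consider real functions and real forms $\alpha$.

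\subsection*{The graph and the transfer operator}
Let $Y$ be the disjoint union of the normalizations of the curves $\Gamma_i$, with their repetitions. The projections induce two ramified coverings $p_1,p_2:Y\to X$ of degree $d$. The \textit{critical values} of $f$ are those of $p_2$. They form a finite set $B$.

For a continuous function $v$ on $Y$, let $(p_j)_*v(x)$ be the sum of the $d$ values of $v$ on $p_j^{-1}(x)$, counted with multiplicity. This function is continuous, since $p_j$ is locally of the form $t\mapsto t^k$. The pullback of a measure is defined by $\lp p_j^*m,v\rp:=\lp m,(p_j)_*v\rp$, and $(\pi_j|_\Gamma)^*m$ is the image of $p_j^*m$ under the natural map $Y\to\Gamma$. We have $f^*=(p_1)_*p_2^*$ and $f_*=(p_2)_*p_1^*$. Set
$$\Lambda u(y):=\frac1d f_*u(y)=\frac1d\sum_{x\in f^{-1}(y)}u(x)\qquad\text{and}\qquad P\nu:=\frac1d f^*\nu$$
for a continuous function $u$ and a finite signed measure $\nu$. Then $P$ is the adjoint of $\Lambda$. It is weakly continuous, preserves probability measures and does not increase total variation. Moreover, $P^n=d^{-n}(f^n)^*$.

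\subsection*{Two estimates for the Dirichlet integral}
Denote by $\cA$ the space of continuous functions on $X$ that are smooth outside a finite set. It is preserved by $\Lambda$. For $u\in\cA$, define
$$e(u):=2i\,\partial u\wedge\overline\partial u\qquad\text{and}\qquad\|\nabla u\|_{L^2}^2:=\int_Xe(u).$$
In any holomorphic coordinate, $e(u)$ is $|\nabla u|^2$ times the area form. For a holomorphic map $g$, we have $e(u\circ g)=g^*e(u)$.

\begin{lemma}\label{lem:schur}
Let $w>0$ be a continuous function on $Y$ and let $\lambda>0$ be such that
\begin{equation}\label{eq:weight}
(p_1)_*w\leq\lambda d\qquad\text{and}\qquad(p_2)_*(1/w)\leq\lambda d.
\end{equation}
Then $\|\nabla\Lambda u\|_{L^2}\leq\lambda\|\nabla u\|_{L^2}$ for every $u\in\cA$.
\end{lemma}

\begin{proof}
Near a point outside $B$, let $\sigma_1,\ldots,\sigma_d$ be the local inverses of $p_2$. Put $u_j:=u\circ p_1\circ\sigma_j$ and $w_j:=w\circ\sigma_j$, so that $\Lambda u=d^{-1}\sum u_j$. Outside a finite set, the Cauchy--Schwarz inequality gives
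$$|\nabla\Lambda u|^2\leq\frac1{d^2}\Big(\sum_j\frac1{w_j}\Big)\Big(\sum_jw_j|\nabla u_j|^2\Big)\leq\frac\lambda d\sum_jw_j|\nabla u_j|^2.$$
In other words, $e(\Lambda u)\leq\frac\lambda d(p_2)_*\big(w\,p_1^*e(u)\big)$. Integrating, we get
\[
\int_Xe(\Lambda u)\leq\frac\lambda d\int_Yw\,p_1^*e(u)=\frac\lambda d\int_X\big((p_1)_*w\big)\,e(u)\leq\lambda^2\int_Xe(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stokes}
Let $\eta$ be a smooth $(1,1)$-form of integral zero. There is a constant $C_\eta>0$ such that $|\lp\eta,u\rp|\leq C_\eta\|\nabla u\|_{L^2}$ for every $u\in\cA$.
\end{lemma}

\begin{proof}
On a compact connected oriented surface, a $2$-form of integral zero is exact. So $\eta=\diff\theta$ with $\theta$ smooth. We may assume that $\|\nabla u\|_{L^2}$ is finite. Apply Stokes' formula to $u\theta$ outside small discs around the singular points of $u$. As $u\theta$ is bounded, the boundary terms tend to zero with the radii. Hence $\lp\eta,u\rp=-\int_X\diff u\wedge\theta$, and the Cauchy--Schwarz inequality concludes the proof.
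\end{proof}

\section{Non weakly modular correspondences}\label{sec:nwm}

In this section we prove Theorem \ref{thm:main}. Non weak modularity is used only in the next proposition.

\begin{proposition}\label{prop:weight}
If $f$ is not weakly modular, then \eqref{eq:weight} holds for some continuous function $w>0$ on $Y$ and some $0<\lambda<1$.
\end{proposition}

\begin{proof}
The signed measures $p_1^*m_1-p_2^*m_2$, where $m_1,m_2$ are probability measures on $X$, form a convex set which is compact for the weak-$*$ topology. By hypothesis, it does not contain $0$. So the Hahn--Banach separation theorem gives a continuous function $v$ on $Y$ whose integral against each of these measures is negative. Taking Dirac masses for $m_1$ and $m_2$, we obtain
$$\max_X\,(p_1)_*v<\min_X\,(p_2)_*v.$$
Since $p_1$ and $p_2$ have the same degree, adding a constant to $v$ shifts both sides by the same amount. We may therefore assume that $(p_1)_*v\leq-\kappa$ and $(p_2)_*v\geq\kappa$ for some $\kappa>0$. For $w:=e^{\varepsilon v}$ we have, uniformly on $X$,
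$$(p_1)_*w\leq d-\varepsilon\kappa+O(\varepsilon^2)\qquad\text{and}\qquad(p_2)_*(1/w)\leq d-\varepsilon\kappa+O(\varepsilon^2).$$
It suffices to take $\varepsilon>0$ small.
\end{proof}

\subsection*{Construction of $\mu^\pm$}
Fix $w$ and $\lambda$ as above. By Lemma \ref{lem:schur}, every smooth function $h$ satisfies
\begin{equation}\label{eq:contraction}
\|\nabla\Lambda^nh\|_{L^2}\leq\lambda^n\|\nabla h\|_{L^2}.
\end{equation}
By Lemma \ref{lem:stokes}, if $\eta$ is a smooth $(1,1)$-form of integral zero, then
\begin{equation}\label{eq:key}
|\lp P^n\eta,h\rp|=|\lp\eta,\Lambda^nh\rp|\leq C_\eta\lambda^n\|\nabla h\|_{L^2}.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Choose a smooth $(1,1)$-form $\omega\geq0$ of integral one which vanishes near the finite set $p_2(\{\text{critical points of }p_1\})$. Then $p_2^*\omega$ vanishes near the critical points of $p_1$, so $P\omega=d^{-1}(p_1)_*p_2^*\omega$ is smooth.

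We can thus apply \eqref{eq:key} to $\eta:=P\omega-\omega$. It shows that the increments $\lp P^{n+1}\omega-P^n\omega,h\rp$ are bounded by a geometric sequence. Since smooth functions are dense in $\mathcal C^0$, the probability measures $P^n\omega$ converge weakly to a probability measure $\mu^+$. The continuity of $P$ gives $P\mu^+=\mu^+$, and summing the increments gives \eqref{eq:main} for $\alpha=\omega$.

For a general $\alpha$, we get \eqref{eq:main} by applying \eqref{eq:key} to $\eta:=\alpha-c_\alpha\omega$. The measures $P^n\alpha$ have bounded total variation, so they converge to $c_\alpha\mu^+$ on all continuous test functions. The statements for $\mu^-$ follow by exchanging $p_1$ and $p_2$ and replacing $w$ by $1/w$.
\end{proof}

\begin{remark}\rm
Conversely, a weight satisfying \eqref{eq:weight} with $\lambda<1$ rules out any relation $m=p_1^*m_1=p_2^*m_2$ on $Y$ with $m_1,m_2$ probability measures. Indeed, we would have $d^2=\lp m,1\rp^2\leq\lp m,w\rp\lp m,1/w\rp\leq\lambda^2d^2$. So nothing is lost in Proposition \ref{prop:weight}, and any explicit weight gives an explicit speed of convergence.
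\end{remark}

\section{Equidistribution of pre-images}\label{sec:points}

We now prove Theorem \ref{thm:points}. By symmetry, it is enough to consider $\mu^+$. We will show that the oscillation of $\Lambda^nh$ is exponentially small.

Cover $X$ by finitely many discs $\{|z|<1\}$, where each $z$ is a holomorphic coordinate defined in a neighborhood of $\{|z|\leq2\}$. Fix a conformal metric on $X$, scaled so that $X$ has diameter at most $1$ and $\dist(x,y)\leq\frac12|z(x)-z(y)|$ on each disc $\{|z|\leq2\}$. For a continuous function $u$, set
$$\osc(u):=\max u-\min u\qquad\text{and}\qquad\osc(u,r):=\max_{\dist(x,y)\leq r}|u(x)-u(y)|.$$

\begin{lemma}\label{lem:length-area}
There is a constant $C>0$ such that for all $u\in\cA$ and $L>0$,
$$\osc(u)\leq C\big(\osc(u,e^{-L})+\sqrt L\,\|\nabla u\|_{L^2}\big).$$
\end{lemma}

\begin{proof}
As $X$ is connected, it is enough to bound $|u(x)-u(y)|$ for distinct points $x,y$ in one of the discs $\{|z|<1\}$. We identify points with their coordinates. The map
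$$\Phi(\zeta):=\frac{x+ye^\zeta}{1+e^\zeta}$$
sends the strip $\{|{\rm Im}\,\zeta|<\pi/2\}$ biholomorphically onto the disc with diameter $[x,y]$, which lies in $\{|z|<2\}$. On this strip $|1+e^\zeta|\geq\max(1,|e^\zeta|)$. Hence, for $|t|<\pi/2$, the points $\Phi(-L+it)$ and $\Phi(L+it)$ are within distance $e^{-L}$ of $x$ and $y$ respectively. It follows that, for all but finitely many such $t$,
$$|u(x)-u(y)|\leq2\osc(u,e^{-L})+\int_{-L}^L|\nabla(u\circ\Phi)|(s+it)\,\diff s.$$
Average over $t$. By the Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet integral, the mean of the last term is at most $(2L/\pi)^{1/2}\|\nabla u\|_{L^2}$.
\end{proof}

\begin{lemma}\label{lem:holder}
Assume that no point of $B$ is periodic and let $b:=\#B$. For every integer $N\geq1$ there is a constant $M\geq1$ such that for all $1$-Lipschitz functions $h$, all $n\geq0$ and all $r>0$,
$$\osc(\Lambda^nh,r)\leq M^nr^{\gamma_n},\qquad\text{where}\quad\gamma_n:=d^{-b(1+n/N)}.$$
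\end{lemma}

\begin{proof}
A backward orbit is a sequence $x_0,x_1,\ldots$ with $x_{j+1}\in f^{-1}(x_j)$. If $\varepsilon>0$ is small enough, no backward orbit is $\varepsilon$-close to the same point of $B$ at two times $i<j\leq i+N$. Otherwise, letting $\varepsilon\to0$ and using the compactness of $\Gamma$, we would find a periodic point in $B$. So at most $b(1+n/N)$ of the points $x_0,\ldots,x_{n-1}$ are $\varepsilon$-close to $B$. We also take $\varepsilon$ so small that the closed $2\varepsilon$-ball around each $c\in B$ lies in a coordinate disc centered at $c$, above which $p_2$ has the form $t\mapsto t^k$, $k\leq d$, on each component.

We claim that there is $M\geq1$ with the following property. For all $x,y\in X$, the $d$ points of $f^{-1}(x)$ can be matched with those of $f^{-1}(y)$ so that matched points $x',y'$ satisfy
\begin{equation}\label{eq:matching}
\dist(x',y')\leq\begin{cases}M\dist(x,y)&\text{if }\dist(x,B)\geq\varepsilon,\\ M\dist(x,y)^{1/d}&\text{otherwise.}\end{cases}
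\end{equation}
By taking $M\geq2/\varepsilon$, we may assume that $\dist(x,y)<\varepsilon/2$. In the first case, follow the inverse branches of $f$ along a shortest path from $x$ to $y$. Their derivatives are uniformly bounded outside the $\varepsilon/2$-neighborhood of $B$. In the second case, $x$ and $y$ lie in one of the above $2\varepsilon$-balls. On a component where $p_2(t)=t^k$, choose roots $s^k=x$ and $t^k=y$ with $|s-t|$ minimal. Then
$$|s-t|^k\leq\prod_{\xi^k=1}|s-\xi t|=|x-y|.$$
Since $p_1$ is Lipschitz, we can match $p_1(\xi s)$ with $p_1(\xi t)$ for each $k$-th root of unity $\xi$. This proves the claim.

Applying the claim $n$ times, we match the $d^n$ backward orbits $(x_0,\ldots,x_n)$ starting at $x$ with the orbits $(y_0,\ldots,y_n)$ starting at $y$. Along each of them, the second case of \eqref{eq:matching} occurs at most $b(1+n/N)$ times. Since $M\geq1$ and all distances are at most $1$, we get $\dist(x_n,y_n)\leq M^n\dist(x,y)^{\gamma_n}$. Finally, $\Lambda^nh(x)-\Lambda^nh(y)$ is the average of the differences $h(x_n)-h(y_n)$.
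\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:points}]
Choose $N$ so large that $\lambda\,d^{b/(2N)}<\lambda_+$, and let $M$ be given by Lemma \ref{lem:holder}. Below, the constants implicit in $\lesssim$ do not depend on $n$, $a$ or the test functions.

Let $h$ be smooth with $\|\nabla h\|_\infty\leq1$. For $n\geq1$, put $L:=n\gamma_n^{-1}\log(M/\lambda)$. Then Lemma \ref{lem:holder} gives $\osc(\Lambda^nh,e^{-L})\leq\lambda^n$. By Lemma \ref{lem:length-area} and \eqref{eq:contraction},
$$\osc(\Lambda^nh)\lesssim(1+\sqrt L)\,\lambda^n\lesssim\sqrt n\,\big(\lambda\,d^{b/(2N)}\big)^n\lesssim\lambda_+^n.$$
The bound $\osc(\Lambda^nh)\lesssim\lambda_+^n$ is clear for $n=0$. Since $\mu^+$ is a probability measure fixed by $P$, we deduce that for every smooth $h$ and every $a\in X$,
$$|\lp P^n\delta_a-\mu^+,h\rp|=|\Lambda^nh(a)-\lp\mu^+,\Lambda^nh\rp|\leq\osc(\Lambda^nh)\lesssim\lambda_+^n\|\nabla h\|_\infty.$$

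Now let $\|\varphi\|_{\mathcal C^\beta}\leq1$. Using a partition of unity and convolution at scale $\rho:=\lambda_+^n$, we find a smooth function $h$ with $\|\varphi-h\|_\infty\lesssim\rho^\beta$ and $\|\nabla h\|_\infty\lesssim\rho^{\beta-1}$. Therefore
$$|\lp P^n\delta_a-\mu^+,\varphi\rp|\lesssim\rho^\beta+\lambda_+^n\rho^{\beta-1}=2\lambda_+^{\beta n},$$
which is \eqref{eq:points}.
\end{proof}

\end{document}
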